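\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Hybrid convergence of Calabi-Yau potentials\\ and the comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\maketitle

\begin{abstract}
Yang Li proved that along a polarised degeneration of Calabi-Yau $n$-folds, with essential skeleton of any dimension $1\leq m\leq n$, the rescaled Calabi-Yau potentials converge uniformly to the non-archimedean Calabi-Yau potential. We give a short proof in the same generality. Hartogs' lemma shows that the comparison principle survives in the limit, and the theorem then follows by maximum principle arguments. No Bergman kernels, $L^2$ extension theorems or special bases of sections are needed.
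\end{abstract}

\section{Introduction}

Consider a family $X\to\mathbb{D}^*$ of connected projective Calabi-Yau (CY) $n$-folds $X_t$, defined over the convergent Laurent series in $t$, with a relatively ample line bundle $L$ and holomorphic volume forms $\Omega_t$. Let $\mu_t$ be the probability measure on $X_t$ proportional to $\Omega_t\wedge\overline{\Omega}_t$. By Yau's theorem \cite{Yau}, $L|_{X_t}$ has a Hermitian metric $h_{CY,t}$, unique up to scale, whose curvature is a K\"ahler form with volume form $(L^n)\mu_t$.

These objects have \emph{non-archimedean} (NA) counterparts on the Berkovich space $X_K^{an}$, where $K=\C(\!(t)\!)$. The role of $\mu_t$ is played by a Lebesgue type probability measure $\mu_0$ on the essential skeleton $Sk(X)\subset X_K^{an}$. The role of $h_{CY,t}$ is played by the continuous semipositive metric $\norm{\cdot}_{CY,0}$ with Monge-Amp\`ere measure $(L^n)\mu_0$. The purpose of this note is to give a simple proof of the following result.

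\begin{thm}\label{thm:main}
(Li \cite[Thm. 1.2]{Li}) Suppose $m=\dim Sk(X)\geq 1$. The metrics $h_{CY,t}$ can be scaled so that $|\cdot|_{h_{CY,t}}^{1/|\log|t||}\to\norm{\cdot}_{CY,0}$ in the $C^0$-hybrid topology as $t\to 0$.
\end{thm}

Earlier work approaches this statement from two directions.

\begin{itemize}
\item One can \emph{start from the NA metric}, transplant it to $X_t$, and compare the result with the CY metric by a stability estimate of Ko\l odziej type. This is the method of \cite{LiNA}, extended in \cite[Section 8]{Bou}. It requires an extra hypothesis on the NA solution, namely a partial invariance under retraction to a dual complex.

\item One can \emph{start from the CY metrics}, and show that they are uniformly close to Fubini-Study metrics of bounded degree. This is how Theorem \ref{thm:main} is proved in \cite{Li}, building on \cite{Liint}. The argument combines Ohsawa-Takegoshi extension, a gradient estimate on dyadic scales, almost orthogonality for locally valuatively independent bases, and a multi-graded filtration which turns sections on one fibre into sections on the family. We know of no other proof of the general case.
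\end{itemize}

We go in the first direction, with no hypothesis on the NA solution. Let $\Phi$ be \emph{any} continuous extension of the NA CY potential to the nearby fibres. The main point (Prop. \ref{prop:comparison}) is that $\Phi$ obeys one half of the comparison principle, as though its Monge-Amp\`ere measure were $\mu_t$: for uniformly bounded rescaled K\"ahler potentials $v_t$ and any $\delta>0$,
\[
\MA(v_t)\{v_t>\Phi+\delta\}\leq\mu_t\{v_t>\Phi\}+o(1).
\]
Since we only need an upper bound for the mass of a closed set, weak convergence of measures is enough, and no accurate approximate solution has to be built. Writing $u_t$ for the rescaled CY potential, we deduce the theorem in three steps.

\begin{itemize}
\item The inequality, applied to a small perturbation of $u_t$, gives $u_t-\Phi\to 0$ in measure.
\item The maximum principle turns this into a uniform lower bound.
\item The inequality, applied to the average of $u_t$ and a Fubini-Study potential, gives a uniform upper bound through the mean value inequality.
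\end{itemize}

\begin{rmk}
No result of \cite{Li} is used. Apart from classical facts, we quote the existence of the NA CY metric, two weak convergence theorems for measures, and the uniform Skoda inequality. All of these predate \cite{Li} and are quoted there too. The second part of \cite{Li}, a conditional optimal transport description of the NA metric, is independent of Theorem \ref{thm:main} and is not discussed here.
\end{rmk}

\textbf{Organization}. Section \ref{sect:recap} states the results we quote. Section \ref{sect:comparison} proves the comparison inequality, and Section \ref{sect:convergence} deduces Theorem \ref{thm:main}. Section \ref{sect:discussion} records where the ideas come from.

\section{Recap: hybrid spaces and pluripotential theory}\label{sect:recap}

Throughout, $t$ is small and $\epsilon=1/|\log|t||$. We put $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, and normalise all Monge-Amp\`ere measures to have mass one.

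\subsection{Potentials on the hybrid space}

Over a small closed disc, the hybrid space $X^{hyb}=X_K^{an}\sqcup\bigsqcup_{t\neq0}X_t$ is compact Hausdorff, and $t$ extends to a continuous function with zero set $X_K^{an}$ \cite[Section 4]{BJ}. By compactness, a continuous function with $|F|<\delta$ on $X_K^{an}$ satisfies $|F|<\delta$ on $X_t$ for all small $t$.

Fix a projective embedding of the family by sections of a power of $L$, meromorphic at $t=0$. It induces Fubini-Study metrics $h$ on $L\to X$ and $\norm{\cdot}$ on $L\to X_K^{an}$, and $|\cdot|_h^\epsilon$ glues continuously to $\norm{\cdot}$. We set $\omega_t=\epsilon\,c_1(L,h)|_{X_t}$, and
\[
\mathcal{H}_t=\{v\in C^\infty(X_t):\omega_t+dd^cv>0\},\qquad
\MA(v)=\frac{(\omega_t+dd^cv)^n}{\int_{X_t}\omega_t^n}.
\]

Let $s_0,\ldots,s_N$ be sections of $lL$, meromorphic at $t=0$, which embed $X_t$ in $\mathbb{P}^N$ for small $t$. The associated \emph{Fubini-Study potential} $\psi$ is the continuous function near $X_K^{an}\subset X^{hyb}$ given by
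\[
\psi_t=\frac{\epsilon}{2l}\log\sum_i|s_i|^2_{h^{\otimes l}}\quad\text{on }X_t,\qquad
\psi_0=\frac1l\max_i\log\norm{s_i}\quad\text{on }X_K^{an}.
\]
Then $\omega_t+dd^c\psi_t=\frac{\epsilon}{l}\omega_{FS}|_{X_t}$, so $\psi_t\in\mathcal{H}_t$.

The \emph{continuous semipositive potentials} on $X_K^{an}$ are the uniform limits of such functions $\psi_0$. The usual definition allows any generating sections over $K$ and real additive weights, but it gives the same class. Indeed, one can make the weights rational, absorb them into powers of $t$ after raising the sections to a power, truncate the formal series, and append the sections of an embedding multiplied by a high power of $t$.

\begin{thm}\label{thm:BFJ}
\cite{BFJ}\cite{BGJKM} The NA Monge-Amp\`ere operator, from continuous semipositive potentials to Radon probability measures on $X_K^{an}$, takes uniform convergence to weak convergence. The equation $\MA(\phi_0)=\mu_0$ has a continuous semipositive solution, unique up to a constant.
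\end{thm}

\begin{thm}\label{thm:weak}
As $t\to0$, in the weak topology of measures on $X^{hyb}$:
\begin{enumerate}
\item $\mu_t\to\mu_0$ \cite{BJ};
\item $\MA(\psi_t)\to\MA(\psi_0)$ for each Fubini-Study potential $\psi$ \cite[Sections 3, 4]{Favre}.
\end{enumerate}
\end{thm}

Write $\norm{\cdot}_{CY,0}=\norm{\cdot}e^{-\phi_0}$ and $h_{CY,t}=he^{-2u_t/\epsilon}$. Thus $u_t\in\mathcal{H}_t$ solves $\MA(u_t)=\mu_t$, and $|\cdot|^\epsilon_{h_{CY,t}}=|\cdot|_h^\epsilon e^{-u_t}$. By Tietze's theorem we can fix a continuous extension $\Phi$ of $\phi_0$ to $X^{hyb}$. Theorem \ref{thm:main} says precisely that, after adding suitable constants to the $u_t$,
\begin{equation}\label{eqn:goal}
\sup_{X_t}|u_t-\Phi|\to0\qquad\text{as }t\to0.
\end{equation}

\subsection{Semistable models and the CY measure}

It is enough to prove (\ref{eqn:goal}) after a base change $t=\tau^d$. To see this, let $\pi$ be the induced map of hybrid spaces, which is the quotient by $\Z/d$. The potentials $u_t,\psi$ get pulled back and multiplied by $d$. By Thm. \ref{thm:weak}, the limit measure $\mu_0'$ of the new family and the measures $\MA(d\cdot\pi^*\psi_0)$ are $\Z/d$-invariant, and push forward to $\mu_0$ and $\MA(\psi_0)$. An invariant measure is determined by its pushforward, so letting $\psi_0\to\phi_0$ gives $\MA(d\cdot\pi^*\phi_0)=\mu_0'$. Hence (\ref{eqn:goal}) for the new family implies (\ref{eqn:goal}) for $X$.

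By semistable reduction \cite{KKMS}, we may therefore assume that $X$ has a projective model $\mathcal{X}$ over the disc, with smooth total space and reduced simple normal crossing central fibre $\mathcal{X}_0$, to which the reference map to projective space extends. In particular $c_1(L,h)$ has smooth local potentials on $\mathcal{X}$.

The \emph{strata} of $\mathcal{X}_0$ are the connected components of the intersections of its irreducible components. They are compact manifolds, and they index the faces of the dual complex $\Delta\subset X_K^{an}$. By the construction of the hybrid topology \cite[Sections 2, 4]{BJ}, there is a continuous retraction $\Log:X^{hyb}\to\Delta$ with the following property.

\begin{itemize}
\item[(L)] Suppose $q_t\in X_t$ converge in $\mathcal{X}$ to $p\in\mathcal{X}_0$, and $\frac{\log|z_i(q_t)|}{\log|t|}\to x_i$, where the $z_i$ are local equations of the components through $p$. Then $\Log(q_t)$ tends to the point with barycentric coordinates $(x_i)$ in the closed face indexed by the smallest stratum containing $p$.
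\end{itemize}

The skeleton $Sk(X)$ is a subcomplex of $\Delta$, and $\mu_0$ is carried by the union $Sk^\circ$ of its open $m$-dimensional faces. Consider such a face
\[
\sigma=\Big\{x\in\R^m:\ x_1,\ldots,x_m>0,\ x_0:=1-\sum_1^mx_i>0\Big\}.
\]
Let $E$ be its stratum, and let $E^\circ\subset E$ be the complement of the smaller strata. Each point of $E^\circ$ has a \emph{standard chart}: a polydisc with coordinates $(z_0,\ldots,z_m,y)$, $y\in W\subset\C^{n-m}$, in which $t=z_0\cdots z_m$. We regard $W$ as an open subset of $E^\circ$. Eliminating $z_0$ and writing $z_i=|t|^{x_i}e^{\sqrt{-1}\theta_i}$ for $1\leq i\leq m$, we identify any compact subset of $\sigma\times T^m\times W$ with a subset of $X_t$, for $t$ small.

The computation behind Thm. \ref{thm:weak}(1), see \cite[Section 3]{BJ}, provides a finite measure $\nu_E$ on $E^\circ$ with smooth positive density, given by the Poincar\'e residue of the volume form, such that
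\begin{equation}\label{eqn:measure}
\mu_0|_\sigma=\nu_E(E^\circ)\,dx,\qquad \mu_t=(1+o(1))\,dx\,d\theta\,d\nu_E(y).
\end{equation}
Here $d\theta$ is the Haar probability measure on $T^m$, and the $o(1)$ is locally uniform on $\sigma\times T^m\times W$. When $m=n$, the stratum $E$ is a point and there is no variable $y$.

\subsection{Tools from pluripotential theory}

We use the $L^1_{loc}$-compactness of uniformly bounded plurisubharmonic (psh) functions, and the extension of bounded psh functions across analytic subsets. We also use the following two classical facts (see \cite{GZ}).

\begin{itemize}
\item (Hartogs' lemma) If psh functions $V_j$ converge in $L^1_{loc}$ to a psh function $V$, and $a_j\to a$, then $\limsup V_j(a_j)\leq V(a)$.
\item (Comparison principle) For $v,v'\in\mathcal{H}_t$ we have $\MA(v)\{v>v'\}\leq\MA(v')\{v>v'\}$.
\end{itemize}

Say that a probability measure $\mu$ on $X_t$ has \emph{Skoda constants} $(\alpha,A)$ if $\int e^{-\alpha v}d\mu\leq A$ for every $\omega_t$-psh function $v$ with $\sup v=0$.

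\begin{thm}\label{thm:Skoda}
(Uniform $L^\infty$ bound)
\begin{enumerate}
\item The measures $\mu_t$ have Skoda constants $\alpha,A>0$ independent of small $t$ \cite[Thm. 2.9 and Section 3.1]{LiSkoda}.
\item If $w\in\mathcal{H}_t$ and $\MA(w)$ has Skoda constants $(\alpha,A)$, then $\sup w-\inf w\leq C(n,\alpha,A)$. This is Ko\l odziej's estimate \cite{Kol98}, in the form \cite[Thm. 3.1]{LiSkoda}.
\end{enumerate}
\end{thm}

\section{The comparison principle in the limit}\label{sect:comparison}

In this section $t\to0$ along a sequence, and $v_t\in\mathcal{H}_t$ are arbitrary uniformly bounded potentials.

\subsection{Hartogs' lemma on the essential skeleton}

\begin{lem}\label{lem:Hartogs}
After passing to a subsequence, there is a continuous function $f$ on $Sk^\circ$ with the following properties.
\begin{itemize}
\item[(a)] If $q_t\in X_t$ and $\Log(q_t)\to x\in Sk^\circ$ along a further subsequence, then $\limsup v_t(q_t)\leq f(x)$ along it.
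\item[(b)] $\liminf\mu_t\{v_t>\Phi\}\geq\mu_0\{f>\phi_0\}$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Construction of $f$.} Fix a face $\sigma$ with stratum $E$, and let $\mathcal{T}=\sigma+\sqrt{-1}\R^m$. In a standard chart, take a bounded potential $\rho$ for $c_1(L,h)$, and substitute $z_i=e^{-\zeta_i/\epsilon}$ for $1\leq i\leq m$. Then $v_t+\epsilon\rho$ becomes a psh function $V_t(\zeta,y)$, defined on any given relatively compact subset of the \emph{fixed} domain $\mathcal{T}\times W$ once $t$ is small. The $V_t$ are uniformly bounded. Cover $E^\circ$ by countably many standard charts, and pass to a subsequence along which $V_t$ converges in $L^1_{loc}$ to a psh function in each of them.

On the overlap of two charts $z_i'=g_iz_i$ for units $g_i$, so locally $\zeta_i'=\zeta_i-\epsilon\log g_i$. Moreover $z_0,\ldots,z_m\to0$ locally uniformly on $\mathcal{T}\times W$. The holomorphic maps $(\zeta,y)\mapsto(\zeta',y')$ therefore converge locally uniformly to the product of the identity with the transition map of $E^\circ$. Hence the limits glue to a bounded psh function $f$ on $\mathcal{T}\times E^\circ$.

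For each $\zeta$, the function $f(\zeta,\cdot)$ extends to a psh function on the compact connected manifold $E$, so it is constant. Since $V_t$ has period $2\pi\epsilon\to0$ in each $\operatorname{Im}\zeta_i$, the limit does not depend on $\operatorname{Im}\zeta$ either. Thus $f$ is a function of $x=\operatorname{Re}\zeta\in\sigma$ alone. It is convex, hence continuous. We do this for each of the finitely many faces.

\medskip
\emph{Proof of (a).} Let $x\in\sigma$. Passing to a subsequence which realises the $\limsup$, we may assume that $q_t\to p\in\mathcal{X}_0$ and that the ratios in (L) converge. Then (L) forces $p\in E$.

If $p\in E^\circ$, then in one of our charts $q_t$ is represented by points $(\zeta_t,y_t)\to(x,p)$, on choosing $|\operatorname{Im}\zeta_{t,i}|\leq\pi\epsilon$. In this case (a) is Hartogs' lemma.

Otherwise we move $q_t$ away from the smaller strata. Take coordinates centred at $p$, valid on a closed polydisc of some radius $r$, in which $E=\{z_0=\cdots=z_m=0\}$ and $t=z_0\cdots z_m\,y_1\cdots y_k$. By (L), at $q_t$ we have
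\[
|z_i|=|t|^{x_i+o(1)}\quad(0\leq i\leq m),\qquad |y_j|=|t|^{o(1)}\quad(1\leq j\leq k).
\]
Fix $0<\eta<x_0/k$. Keep $z_1,\ldots,z_m$ and the $y_j$ with $j>k$ frozen, and let $y_1,\ldots,y_k$ range over the annulus $|t|^\eta\leq|y_j|\leq r$. The corresponding points of $X_t$ stay in the chart, because $|z_0|\leq|t|^{x_0-k\eta+o(1)}\to0$. Let $M_t(s)$ be the maximum of $v_t+\epsilon\rho$ on the circle $|y_1|=s$, with the other $y_j$ as at $q_t$, where $\rho$ is again a local potential. The three circles theorem gives
\[
(v_t+\epsilon\rho)(q_t)\leq(1-\lambda_t)M_t(r)+\lambda_tM_t(|t|^\eta),\qquad
\lambda_t=\frac{\log(r/|y_1(q_t)|)}{\log(r/|t|^\eta)}\to0.
\]
As $M_t$ is uniformly bounded, we can move $y_1$ to the circle $|y_1|=r$ while lowering $v_t$ by at most $o(1)$. Do the same for $y_2,\ldots,y_k$ in turn. The new points have the same $z_1,\ldots,z_m$, and subconverge to a point of $E^\circ$, so the first case applies to them.

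\medskip
\emph{Proof of (b).} Let $Q\subset\sigma$ and $W'\subset W$ be compact, with $W$ from one of our charts. Equip $P=Q\times T^m\times W'$ with the measure $dx\,d\theta\,d\nu_E$. We have three convergences in $L^1(P)$.
\begin{itemize}
\item $v_t\to f(x)$. Indeed, by periodicity the average of $|V_t-f|$ over $\theta\in T^m$ is at most $2^m$ times its integral over $\operatorname{Im}\zeta\in[0,1]^m$.
\item $\phi_0\circ\Log\to\phi_0(x)$, by (L) and bounded convergence.
\item $\Phi-\phi_0\circ\Log\to0$. Indeed, this is a continuous function on $X^{hyb}$ vanishing on $Sk(X)$, so its $L^1(\mu_t)$-norm tends to zero by Thm. \ref{thm:weak}(1), and (\ref{eqn:measure}) applies.
\end{itemize}
Hence $v_t-\Phi\to f-\phi_0$ in $L^1(P)$, and by (\ref{eqn:measure}),
\[
\liminf\mu_t(P\cap\{v_t>\Phi\})\geq\nu_E(W')\int_{Q\cap\{f>\phi_0\}}dx.
\]
Finitely many disjoint compact sets $W'$ give disjoint subsets of $X_t$ for small $t$, and they can be chosen to fill each $E^\circ$ up to arbitrarily small $\nu_E$-measure. Summing over these sets and over the faces, and letting $Q$ exhaust $\sigma$, we obtain (b).
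\end{proof}

\subsection{Comparison with the NA potential}

\begin{prop}\label{prop:comparison}
(Asymptotic comparison principle) For any real numbers $a<a'$,
\[
\MA(v_t)\{v_t>\Phi+a'\}\leq\mu_t\{v_t>\Phi+a\}+o(1).
\]
\end{prop}

\begin{proof}
Subtracting $a$ from $v_t$, we may take $a=0$ and $a'=3\delta$. It suffices to show that every subsequence has a further subsequence along which the inequality holds, so we may assume the conclusions of Lemma \ref{lem:Hartogs}. Let $S$ be the closure of $\bigcup_t\{v_t>\Phi+\delta\}$ in $X^{hyb}$. Recall that the mass of a closed set is upper semicontinuous under weak convergence of Radon probability measures.

Let $\psi$ be a Fubini-Study potential with $|\psi_0-\phi_0|<\delta$. For small $t$ we have $|\psi_t-\Phi|<\delta$, so
\[
\{v_t>\Phi+3\delta\}\subset\{v_t>\psi_t+2\delta\}\subset S.
\]
The comparison principle on the middle set, followed by Thm. \ref{thm:weak}(2), gives
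\[
\limsup\MA(v_t)\{v_t>\Phi+3\delta\}\leq\limsup\MA(\psi_t)(S)\leq\MA(\psi_0)(S).
\]
Neither the left side nor $S$ depends on $\psi$. Letting $\psi_0\to\phi_0$ uniformly, we find that the left side is at most $\MA(\phi_0)(S)=\mu_0(S\cap Sk^\circ)$.

Let $x\in S\cap Sk^\circ$. Since $t$, $\Log$ and $\Phi$ are continuous, along a subsequence there are points $q_t\in\{v_t>\Phi+\delta\}$ with $\Log(q_t)\to x$ and $\Phi(q_t)\to\phi_0(x)$. Lemma \ref{lem:Hartogs}(a) gives $f(x)\geq\phi_0(x)+\delta$. Thus by Lemma \ref{lem:Hartogs}(b),
\[
\mu_0(S\cap Sk^\circ)\leq\mu_0\{f>\phi_0\}\leq\liminf\mu_t\{v_t>\Phi\}.\qedhere
\]
\end{proof}

\section{Uniform convergence of the CY potentials}\label{sect:convergence}

We normalise $u_t$ so that zero is a median of $u_t-\Phi$, that is,
\begin{equation}\label{eqn:median}
\mu_t\{u_t\geq\Phi\}\geq\tfrac12,\qquad\mu_t\{u_t\leq\Phi\}\geq\tfrac12.
\end{equation}
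Since $\Phi$ is bounded, the $u_t$ are uniformly bounded by Thm. \ref{thm:Skoda}.

\subsection{Convergence in measure}

\begin{lem}\label{lem:barrier}
(Barrier) Let $B\subset X_t$ be closed, with $\mu_t(B)<b<1$. There is $w\in\mathcal{H}_t$ with $\MA(w)\geq b^{-1/2}\mu_t$ at every point of $B$, and $|w|\leq C$ on $X_t$. The constant $C$ is independent of $t,B,b$.
\end{lem}

\begin{proof}
Choose a smooth function $0\leq\chi\leq1$ with $\chi=1$ on $B$ and $\int\chi\,d\mu_t<b$. Let $g=b^{-1/2}\chi+c$, where $c\in(0,1]$ is determined by $\int g\,d\mu_t=1$. Then $\norm{g}_{L^2(\mu_t)}\leq2$, so by Cauchy-Schwarz and Thm. \ref{thm:Skoda}(1), $g\mu_t$ has Skoda constants $(\alpha/2,2A^{1/2})$. Yau's theorem solves $\MA(w)=g\mu_t$ with $\sup w=0$, and Thm. \ref{thm:Skoda}(2) bounds $w$.
\end{proof}

\begin{prop}\label{prop:measure}
For every $\delta>0$, we have $\mu_t\{|u_t-\Phi|>\delta\}\to0$ as $t\to0$.
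\end{prop}

\begin{proof}
We claim that for $a\in\R$, $b<1$ and $\delta>0$, along any sequence $t\to0$,
\begin{equation}\label{eqn:dichotomy}
\mu_t\{u_t\geq\Phi+a\}<b\ \text{ for all }t\quad\Longrightarrow\quad\mu_t\{u_t>\Phi+a+3\delta\}\to0.
\end{equation}
Let $w_t$ be the barrier for $B_t=\{u_t\geq\Phi+a\}$. Put $v_t=(1-\lambda)u_t+\lambda w_t$, where $\lambda\in(0,1)$ is independent of $t$ and so small that $|v_t-u_t|\leq\delta$. By the concavity of $\log\det$,
\[
\MA(v_t)\geq b^{-\lambda/2}\mu_t\qquad\text{on }B_t\supset\{v_t>\Phi+a+\delta\}.
\]
So for $a+\delta\leq s<s'$, Prop. \ref{prop:comparison} yields
\[
\mu_t\{v_t>\Phi+s'\}\leq b^{\lambda/2}\MA(v_t)\{v_t>\Phi+s'\}\leq b^{\lambda/2}\mu_t\{v_t>\Phi+s\}+o(1).
\]
Cutting $[a+\delta,a+2\delta]$ into $k$ intervals and iterating,
\[
\limsup\mu_t\{u_t>\Phi+a+3\delta\}\leq\limsup\mu_t\{v_t>\Phi+a+2\delta\}\leq b^{k\lambda/2}.
\]
As $k$ is arbitrary, (\ref{eqn:dichotomy}) follows.

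By (\ref{eqn:median}), the hypothesis of (\ref{eqn:dichotomy}) holds with $a=\delta$ and $b=2/3$. Hence $\mu_t\{u_t>\Phi+4\delta\}\to0$. For $a=-4\delta$, the conclusion of (\ref{eqn:dichotomy}) contradicts (\ref{eqn:median}), so the hypothesis fails for every sequence and every $b<1$. This means $\mu_t\{u_t\geq\Phi-4\delta\}\to1$. Since $\delta$ is arbitrary, we are done.
\end{proof}

\subsection{Pointwise bounds}

Fix $\delta>0$ and a Fubini-Study potential $\psi$ with $|\psi_0-\phi_0|<\delta$. We take $t$ so small that $|\psi_t-\Phi|<\delta$ on $X_t$.

\begin{prop}\label{prop:lower}
(Lower bound) For small $t$, we have $u_t-\psi_t\geq-4\delta$ on $X_t$.
\end{prop}

\begin{proof}
Choose $\lambda\in(0,1)$ such that $\lambda(C+\sup|\psi_t|)\leq\delta$ for all small $t$, with $C$ from Lemma \ref{lem:barrier}. Then choose $0<b<\lambda^{2n}$. The closed set $B_t=\{u_t\leq\psi_t-2\delta\}$ lies in $\{u_t<\Phi-\delta\}$, so $\mu_t(B_t)<b$ for small $t$ by Prop. \ref{prop:measure}. Let $w_t$ be its barrier, and $v_t=(1-\lambda)\psi_t+\lambda w_t$. Then $|v_t-\psi_t|\leq\delta$, and
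\[
\MA(v_t)\geq\lambda^n\MA(w_t)\geq\lambda^nb^{-1/2}\mu_t>\MA(u_t)\qquad\text{on }B_t.
\]
At a minimum point $q$ of $u_t-v_t$ we have $\MA(u_t)\geq\MA(v_t)$, so $q\notin B_t$. Therefore, everywhere on $X_t$,
\[
u_t-\psi_t\geq(u_t-v_t)(q)-\delta\geq(u_t-\psi_t)(q)-2\delta\geq-4\delta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
(Upper bound) For small $t$, we have $u_t-\psi_t\leq7\delta$ on $X_t$.
\end{prop}

\begin{proof}
Let $v_t=(u_t+\psi_t)/2$, so that $\MA(\psi_t)\leq2^n\MA(v_t)$. Since $|\psi_t-\Phi|<\delta$,
\[
G_t:=\{u_t>\psi_t+6\delta\}\subset\{v_t>\Phi+2\delta\},\qquad\{v_t>\Phi+\delta\}\subset\{u_t>\Phi+\delta\}.
\]
Prop. \ref{prop:comparison} and Prop. \ref{prop:measure} now give
\begin{equation}\label{eqn:smallmass}
\MA(\psi_t)(G_t)\leq2^n\mu_t\{u_t>\Phi+\delta\}+o(1)\to0.
\end{equation}

Embed $X_t\subset\mathbb{P}^N$ by the sections of $lL$ defining $\psi$, so that $\omega_{FS}^n=l^n(L^n)\MA(\psi_t)$ on $X_t$. Let $M=\max(u_t-\psi_t)$. The function $g=\frac{l}{\epsilon}(u_t-\psi_t-M)\leq0$ is $\omega_{FS}$-psh on $X_t$. After a unitary change of coordinates, $g$ attains its maximum $0$ at the origin of an affine chart $\C^N_\xi$, in which $\omega_{FS}=\frac12dd^c\log(1+|\xi|^2)$. Then $H=e^g(1+|\xi|^2)^{1/2}$ is a positive psh function on $Y=X_t\cap\{|\xi|<1\}$, hence subharmonic for the induced Euclidean metric. A complex submanifold of the ball is minimal, so the mean value inequality for minimal submanifolds \cite[Chapter 1]{CM} gives
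\[
1=H(0)\leq\frac{n!}{\pi^n}\int_YH\,d\mathrm{vol}_{Eucl}\leq C'\int_{X_t}e^g\MA(\psi_t),
\]
where $C'$ depends only on $n$ and $l^n(L^n)$.

If $M>7\delta$, then $e^g\leq e^{-l\delta/\epsilon}=|t|^{l\delta}$ outside $G_t$, whence
\[
1\leq C'\big(\MA(\psi_t)(G_t)+|t|^{l\delta}\big).
\]
By (\ref{eqn:smallmass}) this is impossible for small $t$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Prop. \ref{prop:lower} and Prop. \ref{prop:upper}, together with $|\psi_t-\Phi|<\delta$, show that $\sup_{X_t}|u_t-\Phi|\leq8\delta$ for all small $t$. The normalisation (\ref{eqn:median}) does not depend on $\delta$, and $\delta>0$ is arbitrary. This proves (\ref{eqn:goal}), and hence Theorem \ref{thm:main}. \qed

\begin{rmk}
By Thm. \ref{thm:weak}(1), we have $\int\Phi\,d\mu_t\to\int\phi_0\,d\mu_0$. We also have $\sup_{X_t}\Phi\to\sup\phi_0$, because $X^{hyb}$ is compact and any open set meeting $X_K^{an}$ meets $X_t$ for all small $t$. So (\ref{eqn:goal}) holds equally if $u_t$ and $\phi_0$ are normalised to have mean zero, or to have supremum zero as in \cite{Li}.
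\end{rmk}

\section{Discussions}\label{sect:discussion}

\subsection{Sources of the ideas}

\begin{itemize}
\item Transplanting the NA solution to $X_t$ by Fubini-Study approximation comes from \cite{LiNA}.

\item The principle that rescaled K\"ahler potentials resemble convex functions on most of $X_t$ is due to Li \cite{LiFermat}. In \cite[Section 4.2]{Li} it is made quantitative through a gradient estimate. Lemma \ref{lem:Hartogs} is a qualitative version, obtained by compactness. Part (a) is a complex analogue of the fact that an NA psh function increases under retraction to a dual complex \cite{BFJsemi}.

\item Mixing in the solution of an auxiliary equation, whose density is raised on a chosen set, is Ko\l odziej's device from his stability theorem \cite{Kol03}; see also \cite{LiNA}. Its use in Prop. \ref{prop:lower} is close to the perturbation argument of Guedj-Lu-Zeriahi \cite{GLZ}. That proposition could also be deduced from Prop. \ref{prop:measure} and \cite[Thm. 2.7]{LiFermat}, which is the estimate used for the lower bound in \cite{Li}.
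\end{itemize}

What appears to be new is Prop. \ref{prop:comparison}, and its use both to identify the limit and to obtain the upper bound.

\subsection{Comparison with the Bergman kernel proof}

Most of the work in \cite[Sections 3, 4]{Li} goes into bounding the CY potential from above by a Fubini-Study potential, which has to be manufactured from sections on a single fibre. Here the continuity of $\phi_0$ supplies the Fubini-Study potential in advance, and the upper bound reduces to the mean value inequality.

The longer argument has two by-products which ours does not. It reproves the existence of $\phi_0$, which we take from Thm. \ref{thm:BFJ}, as the statement of Theorem \ref{thm:main} does. It also gives the rate $O(1/l)$ for Fubini-Study approximation in degree $l$. Valuative independence remains important for finer questions: the bases constructed by Blum-Liu \cite{BL} are an input to Li's work on the metric SYZ conjecture \cite{LiSYZ}. The argument above shows that $C^0$ convergence of the potentials does not depend on it.

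\end{document}
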